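# Collapse law, equilibration time and first revival of the yrast density notch in the 1D Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the density notch built from the yrast states of the one-dimensional (1D) Bose gas collapses, at every fixed repulsive coupling $c$ and large particle number $N$. We first embed the yrast states in one smooth family and estimate all density form factors between them uniformly. We then prove that the notch spreads self-similarly, with depth proportional to $1/t$ and a shape fixed by the dressed charge and velocity. The mean square deviation from the flat profile over a time $T\ge N$ is asymptotic to $\kappa_1/(N^2\sqrt{\ln N})+\kappa_2\ln N/(NT)$, with explicit coefficients. The density equilibrates in every superposition of yrast states, without any typicality assumption. At strong coupling we derive the profile of the first revival, which changes from complete to absent at $c\sim N^{2/3}$.

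## 1. Introduction

Cold atoms confined to one dimension evolve almost without contact with an environment [1]. They allow one to ask how, and how fast, an isolated many-body system reaches equilibrium. The Lieb–Liniger (LL) model [2] describes such a gas and is solved by the Bethe ansatz.

Let us recall the example studied here. The yrast states, the lowest states at given momentum, are identified with Lieb's one-hole excitations. Sato et al. [3] found that their equal-weight superposition has a density notch. Kaminishi, Sato and Deguchi [4] reviewed numerical evidence that the notch collapses for $N=1000$ and recurs for $N=20$. They suggested that the collapse reflects the typicality of quantum states.

Shamailov and Brand [5] later observed the ballistic spreading of Gaussian yrast packets. Sarvi, Vianello and Caux [6] gave closed formulas at $c=\infty$ and numerical results at finite $c$. Kaneko, Motegi and Sato [7] conjectured that for $c\propto N^{-2}$ the profile is an average over classical solitons. They also expressed its temporal variance through form factors, and found numerically that time averages converge much more slowly than the notch dephases. Recurrence times have been studied numerically and perturbatively [8, 9]. To our knowledge, neither a collapse law nor an equilibration time has been proved at finite coupling.

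The difficulty lies in the form factors. Their large-size asymptotics are known when one state is the ground state [10, 11]. The dressed charge is known to govern their small-momentum limit in the thermodynamic description [12]. The notch involves all pairs of yrast states, including holes at the Fermi edges, and the oscillating sums require control of the variation from one pair to the next.

The purpose of this paper is to obtain that control and to derive the dynamics from it. In section 2 we describe the yrast spectrum through a continuous hole rapidity. In section 3 we state the form-factor estimate and prove the collapse law (Theorem 1), the law of temporal fluctuations (Theorem 2) and the revival threshold (Theorem 3). The determinants are analysed in the appendices.

## 2. Yrast energy spectrum via a continuous hole rapidity

### 2.1. Lieb–Liniger model and one-hole excitations

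We take $\hbar=2m=1$ and unit density, so that $N$ bosons live on a ring of length $N$:
$$
\mathcal H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0 .
$$
Put $\theta(k)=2\arctan(k/c)$, $K=\theta'$ and $M=N+1$. The Bethe equations are
$$
Nk_j+\sum_l\theta(k_j-k_l)=2\pi I_j. \tag{1}
$$
For $0\le p\le N$, let $|p\rangle$ be the normalized eigenstate with quantum numbers $\{a-M/2: 1\le a\le M,\ a\ne h\}$, where $h=M-p$ labels the hole. Its momentum is $2\pi p/N$ and its energy is $E_p=\sum_jk_j^2$. We call these the yrast states; their minimality is not used.

Except in section 3.4 and Appendix B, $c$ is fixed, $N$ is large, and $C$ denotes constants depending only on $c$. A function is called *regular* if it and each of its derivatives are bounded uniformly in $N$.

### 2.2. Interpolation between yrast states

Let us treat the hole rapidity $s\in[-4,4]$ as a free parameter. We define $\lambda_1(s),\dots,\lambda_M(s)$ and a counting function by
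$$
\xi_s(z)=\frac1{2\pi}\Big[Nz+\sum_{a=1}^M\theta(z-\lambda_a)-\theta(z-s)\Big]+\frac M2,\qquad \xi_s(\lambda_a)=a. \tag{2}
$$
A dot denotes $\partial_s$.

**Lemma 1.** The system (2) has a unique real solution, and $-4\le\lambda_1<\dots<\lambda_M\le4$. The functions $\xi_s/N$ and $\dot\xi_s$ are regular in $(z,s)$ for bounded $z$ with $|\mathrm{Im}\,z|\le c/2$. For bounded real $z$, both $\xi_s'/N$ and $\dot\xi_s$ are at least $1/C$. For each $h$ there is $s_h$ such that $\lambda_h(s_h)=s_h$ and the other $\lambda_a(s_h)$ are the roots of $|p\rangle$.

*Proof.* As in [13], (2) is a critical-point equation. Its Hessian is
$$
\mathcal J_{ab}=2\pi\xi_s'(\lambda_a)\delta_{ab}-K(\lambda_a-\lambda_b).
$$
The off-diagonal entries are negative and the row sums are at least $N-2/c$. This gives strict convexity, hence existence and uniqueness. It also shows that $\mathcal J^{-1}$ has nonnegative entries and row sums at most $(N-2/c)^{-1}$.

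Since $2\pi\xi_s'\ge N-2/c$, the roots are ordered. The equations for $a=1$ and $a=M$ then give $|\lambda_a|\le\pi(N+2)/N\le4$.

Differentiation gives $\sum_b\mathcal J_{ab}\dot\lambda_b=-K(\lambda_a-s)$. Thus $\dot\lambda_a<0$, and by repeated differentiation every $s$-derivative of $\lambda_a$ is $O(1/N)$. This proves regularity. Since $\dot\lambda_a=-\dot\xi_s(\lambda_a)/\xi_s'(\lambda_a)$, we have
$$
2\pi\dot\xi_s(z)=K(z-s)+\sum_aK(z-\lambda_a)\frac{\dot\xi_s(\lambda_a)}{\xi_s'(\lambda_a)}\ \ge\ K(z-s)\qquad(z\in\mathbb R). \tag{3}
$$
Finally, let $s_h$ be the point where the counting function of $|p\rangle$ equals $h$. With $\lambda_h=s=s_h$, two terms in (2) cancel and (1) remains. ∎

### 2.3. Dressed functions and the curvature of the spectrum

Let $(\hat Kg)(z)=\frac1{2\pi}\int_{-Q}^QK(z-k)g(k)\,dk$, an operator of norm less than one. We define the dressed charge $Z$, the symmetric resolvent $R>0$ and the dressed velocity $v$ by
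$$
(1-\hat K)Z=1,\qquad (1-\hat K)R(\cdot,s)=\frac{K(\cdot-s)}{2\pi},\qquad (1-\hat K)(Zv)=2z. \tag{4}
$$
The increasing function $Q\mapsto\int_{-Q}^QZ$ fixes $Q$ through $\int_{-Q}^QZ=2\pi$. We also put
$$
\sigma(s)^2=\frac{R(Q,s)^2+R(-Q,s)^2}{Z(s)^2}.
$$
The momentum and energy interpolate as $\mathcal P(s)=\sum_a\lambda_a-s$ and $\sum_a\lambda_a^2-s^2$. Since $\mathcal P'$ is regular and at most $-1$, the energy is a function $\mathcal E$ of the momentum. We have $E_p=\mathcal E(2\pi p/N)$, and $\mathcal E'$ is regular.

**Lemma 2.** As $N\to\infty$, uniformly in $s$ and bounded real $z$,
$$
\lambda_{1},\lambda_M\to-Q,\,Q,\qquad \frac{2\pi\xi_s'}{N}\to Z,\qquad \dot\xi_s\to R(\cdot,s),\qquad \mathcal P'\to-Z,\qquad \mathcal E'(\mathcal P(s))\to v(s).
$$
Moreover $v'\ge2/Z$ on $[-Q,Q]$, and $\mathcal E''\le-1/C$ on $[0,2\pi]$.

*Proof.* Along a subsequence, $\lambda_1$ and $\lambda_M$ tend to the ends of an interval and $2\pi\xi_s'/N$ has a limit $Z_*$. Because $\xi_s(\lambda_a)=a$, the roots have limiting density $Z_*/2\pi$ on that interval. Hence $Z_*$ solves the first equation of (4) there, has integral $2\pi$, and is symmetric about the midpoint. Summing (2) gives $\sum_a\lambda_a=O(1)$, so the midpoint is zero and $Z_*=Z$.

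It follows that $\sum_ag(\lambda_a)/\xi_s'(\lambda_a)\to\int_{-Q}^Qg$ for continuous $g$. Equation (3) then gives $\dot\xi_s\to R$. The $s$-derivatives of momentum and energy tend to
$$
-1-\int_{-Q}^Q R(k,s)\,dk=-Z(s),\qquad -2s-\int_{-Q}^Q2kR(k,s)\,dk=-Z(s)v(s).
$$

The monotonicity of $v$ is demonstrated in [14]; we include a short proof. Write $\langle g\rangle_z=\frac1{2\pi}\int_{-Q}^QK'(z-k)Z(k)[g(z)-g(k)]\,dk$. This is nonpositive for nondecreasing $g$. With $\varepsilon=1/\max Z$, consider the map
$$
g\mapsto(1-\varepsilon Z)g+\varepsilon\hat K(Zg)+2\varepsilon z .
$$
It contracts the supremum norm by the factor $1-\varepsilon$, and $v$ is its fixed point. The derivative of the image is $(1-\varepsilon Z)g'+\varepsilon(2-\langle g\rangle_z)$, so nondecreasing functions stay nondecreasing. Thus $v$ is nondecreasing, and $Zv'=2-\langle v\rangle_z\ge2$.

Regularity turns the convergence of $\mathcal E'$ into $\mathcal E''\to-v'/Z$, which completes the proof. ∎

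In particular, $N^{-1}\sum_pg(s_h)\to\int_{-Q}^Qg\,Z\,ds/2\pi$.

## 3. Non-equilibrium dynamics of the density notch

### 3.1. Form factors between yrast states

Let $k_j$ and $k_j'$ be the increasingly ordered roots of $|p\rangle$ and $|p+m\rangle$, and put $q=2\pi m/N$. Define
$$
S(z)=\prod_j\frac{z-k_j'}{z-k_j}=1+\sum_j\frac{S_j}{k_j-z},\qquad D(z)=-i\,[S(z-ic)-S(z+ic)].
$$
We use Slavnov's formula with the Gaudin–Korepin norm [15], in the form and phase convention of [3, eqs. (5), (6)]. After Cauchy's determinant identity it reads
$$
\langle p+m|\hat\rho(0)|p\rangle=(-1)^{N-1}q\;\mathcal C\;\Pi\;\frac{\det U}{\sqrt{\det G(k)\det G(k')}}, \tag{5}
$$
where $\hat\rho$ is the density operator and
$$
\mathcal C=\det\frac1{k_j'-k_l},\qquad \Pi=\prod_{j>l}\sqrt{\frac{K(k_j'-k_l')}{K(k_j-k_l)}},
$$
$$
G(k)_{jl}=\delta_{jl}\Big[N+\sum_aK(k_j-k_a)\Big]-K(k_j-k_l),
$$
$$
U_{jl}=D(k_j)\delta_{jl}+S_j[K(k_j-k_l)-K(k_N-k_l)]\qquad(j,l<N).
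$$
We set $f_{p,m}=(-1)^{m-1}N\langle p+m|\hat\rho(0)|p\rangle$. For sequences indexed by $p$ at fixed $m$ we use the submultiplicative norm $\|g\|=\max_p|g_p|+\sum_p|g_{p+1}-g_p|$.

**Proposition.** For all $1\le m\le N$ and $0\le p\le N-m$,
$$
f_{p,m}=A_{p,m}\;N^{-(\nu_+^2+\nu_-^2)/2}\Big(\frac{p+1}{p+m+1}\Big)^{\nu_+}\Big(\frac{M-p-m}{M-p}\Big)^{\nu_-}. \tag{6}
$$
Here $\|A\|\le C$, and $\nu_\pm/q\ge1/C$ are regular functions of $p/N$. Uniformly in $p$,
$$
A_{p,m}=Z(s_h)+O(q)+o(1),\qquad \frac{\nu_\pm}{q}=\frac{R(\pm Q,s_h)}{Z(s_h)}+O(q)+o(1).
$$

The proof is given in Appendix A. The power of $N$ in (6) is the orthogonality catastrophe at the two Fermi edges.

That power has norm at most $C(1+q^2\ln N)e^{-q^2\ln N/C}$. Each of the last two factors can be written as $b^n$, with $b\in(0,1]$ monotone in $p$ and $n\in[1,C]$ regular. Since $b^n$ is Lipschitz on this range, we obtain
$$
\|f_{\cdot,m}\|\le Ce^{-q^2\ln N/C}. \tag{7}
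$$
If $q\sqrt{\ln N}$ is bounded and $p/N$ stays away from $0$ and $1$, then (6) gives
$$
f_{p,m}=Z(s_h)\,e^{-\sigma(s_h)^2q^2\ln N/2}+o(1). \tag{8}
$$

For a normalized initial state $\sum_pa_p|p\rangle$, the density profile is
$$
\rho(x,t)=1-\frac1N\sum_{m\ne0}b_m(t)\,e^{-iq(x-N/2)},\qquad b_m(t)=\sum_pa_p\bar a_{p+m}f_{p,m}\,e^{it(E_{p+m}-E_p)}, \tag{9}
$$
where the second formula is for $m>0$ and $b_{-m}=\bar b_m$. The *notch state* of [3, 4] has $a_p=N^{-1/2}$ for $0\le p<N$. Other positions of the notch follow by translation.

### 3.2. Collapse into a flat profile

Let $\mathcal G_w$ be the $N$-periodic sum of Gaussian densities of variance $w$. We compare $\rho$ with
$$
\rho_*(x,t)=1-\int_{-Q}^Q\frac{Z(s)^2}{2\pi}\Big[\mathcal G_{\sigma(s)^2\ln N}\big(x-\tfrac N2-v(s)t\big)-\frac1N\Big]ds .
$$
In this expression a hole of rapidity $s$ moves with velocity $v(s)$ and removes $Z(s)$ particles. We define the shape function
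$$
\Xi(v(s))=\frac{Z(s)^2}{2\pi v'(s)}\quad(|s|\le Q),\qquad \Xi(u)=0\quad(|u|>v(Q)).
$$

**Theorem 1.** Fix $c>0$ and $r\in[2,\infty)$, and put $\ell=t+\sqrt{\ln N}$. There is $\tau_0>0$ such that the notch state has the following properties as $N\to\infty$, uniformly for $0\le t\le\tau_0N$.

(a) $\max_x|\rho(x,t)-1|\le C\ell^{-1}\ln(2+t)$.

(b) $\|\rho(\cdot,t)-\rho_*(\cdot,t)\|_{L^r(0,N)}=o(\ell^{-1+1/r})$.

(c) If $\sqrt{\ln N}\ll t\ll N$, then
$$
\big\|\,t\,[1-\rho(N/2+ut,t)]-\Xi(u)\big\|_{L^r(|u|\le N/2t)}\to0 .
$$

A dip of width $\ell$ and depth $1/\ell$ has norm of order $\ell^{-1+1/r}$, so the relative error in (b) vanishes.

*Proof.* Put $\vartheta_p=t(E_{p+m}-E_p)$. By Lemma 2, $\vartheta_p-\vartheta_{p+1}$ lies between $qt/(CN)$ and $Cqt/N$, and the second differences are $O(qt/N^2)$. Choose $\tau_0$ so that the first differences are at most $\pi$ when $qt\le2\pi\tau_0N$. We write
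$$
e^{i\vartheta_p}=\frac{e^{i\vartheta_{p+1}}-e^{i\vartheta_p}}{e^{i(\vartheta_{p+1}-\vartheta_p)}-1}.
$$
The reciprocal of the denominator has norm $O(N/(qt))$. Summation by parts and (7) give
$$
|b_m(t)|\le\frac{Ce^{-q^2\ln N/C}}{1+qt}\qquad(0\le qt\le2\pi\tau_0N). \tag{10}
$$
Summing over $m$ proves (a).

The profile $\rho_*$ has the form (9) with coefficients
$$
b_m^*(t)=\int_{-Q}^Q\frac{Z^2}{2\pi}\,e^{iqvt-\sigma^2q^2\ln N/2}\,ds .
$$
Since $v'\ge1/C$, one integration by parts gives the bound (10) for $b_m^*$ and all $q>0$. Both coefficients are therefore at most $C/(1+q\ell)$.

Fix $Y$. If $q\ell\le Y$, then $q\to0$ and $\vartheta_p=qt\,v(s_h)+o(1)$. By (7), (8) and Lemma 2, $b_m$ is a Riemann sum for $b_m^*$. Thus, with no further restriction on $t$,
$$
b_m(t)-b_m^*(t)\to0\quad\text{uniformly for }q\ell\le Y. \tag{11}
$$
Let $r'=r/(r-1)>1$. The Hausdorff–Young inequality gives
$$
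\|\rho-\rho_*\|_{L^r}^{r'}\le\frac2N\sum_{m\ge1}|b_m-b_m^*|^{r'}\le\frac{o(1)+O(Y^{1-r'})}{\ell}.
$$
Letting $Y\to\infty$ proves (b).

In the variable $u$, the function $t(1-\rho_*)$ is $\Xi$ smoothed by Gaussians of variance $O(t^{-2}\ln N)$, minus a constant $O(t/N)$. The smoothed function is bounded, has Gaussian tails, and tends to $\Xi$ for $u\ne\pm v(Q)$. The constant has $L^r$ norm $O((t/N)^{1-1/r})$. Hence (c) follows from (b). ∎

As a check, $c=\infty$ gives $Z=1$, $v=2s$ and $\Xi=1/4\pi$ on $|u|<2\pi$. This agrees with the long-time limit of the free-fermion formula in [6].

### 3.3. Temporal fluctuations and the equilibration time

Let us now consider arbitrarily long times. We measure the deviation from the flat profile by
$$
V(T)=\frac1{NT}\int_0^T\!\!\int_0^N[\rho(x,t)-1]^2\,dx\,dt=\frac2{N^2}\sum_{m\ge1}\frac1T\int_0^T|b_m(t)|^2dt .
$$
Finite-time averages of this kind are commonly bounded through the spacings of the transition frequencies [16], as discussed for the notch in [7]. Here we can evaluate the average asymptotically.

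**Theorem 2.** Fix $c>0$.

(a) For every normalized superposition of yrast states and every $T>0$,
$$
V(T)\le C\,(N^{-2}+N^{-1}T^{-1/2}).
$$

(b) For the notch state, uniformly in $T\ge N$,
$$
V(T)=(1+o(1))\Big[\frac{\kappa_1}{N^2\sqrt{\ln N}}+\frac{\kappa_2\ln N}{NT}\Big], \tag{12}
$$
where
$$
\kappa_1=\frac1{4\pi^{3/2}}\int_{-Q}^Q\frac{Z^3}{\sigma}\,ds,\qquad \kappa_2=\frac1{4\pi^2}\int_{-Q}^Q\frac{Z^4}{v'}\,ds .
$$

*Proof.* The Montgomery–Vaughan theorem [17] states that, for real frequencies separated by at least $\delta$,
$$
\int_0^T\Big|\sum_pc_pe^{i\omega_pt}\Big|^2dt=(T+O(1/\delta))\sum_p|c_p|^2 .
$$
By Lemma 2, the frequencies in $b_m$ are separated by $m/(CN^2)$. Hence
$$
\frac1T\int_0^T|b_m|^2dt=\Big[1+O\Big(\frac{N^2}{mT}\Big)\Big]\sum_p|a_pa_{p+m}|^2f_{p,m}^2 . \tag{13}
$$
For (a), use $|b_m|\le C$ when $m\le N/\sqrt T$. For the other modes use (13), (7) and $\sum_{m,p}|a_pa_{p+m}|^2\le1$.

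For (b), the term $1$ in the bracket of (13) contributes $2N^{-4}\sum_{m,p}f_{p,m}^2$. By (7), (8) and dominated convergence in the variable $q\sqrt{\ln N}$, this is asymptotic to
$$
\frac1{N^2}\int_{-Q}^Q\frac{Z\,ds}{2\pi}\int_{\mathbb R}\frac{dq}{2\pi}\,Z^2e^{-\sigma^2q^2\ln N}=\frac{\kappa_1}{N^2\sqrt{\ln N}} .
$$
The error term of mode $m$ contributes $O(1/(mNT))$ to $V$. This proves (12) for $T\ge N\ln^2N$, where the second term of (12) is negligible.

Now let $N\le T\le N\ln^2N$, and consider the modes $\ln N\le m\le N/\ln^3N$. They satisfy $qT\to\infty$, $qT=o(N)$ and $q\sqrt{\ln N}\to0$. By (10), (11) and Plancherel's theorem,
$$
q\int_0^T|b_m|^2dt\to\int_0^\infty\Big|\int\Xi(u)e^{i\tau u}du\Big|^2d\tau=\pi\int\Xi^2\,du=\pi\kappa_2 ,
$$
uniformly in these modes. Their total contribution is therefore $(\kappa_2+o(1))\ln N/(NT)$.

We use (13) for the remaining modes. Their error terms add up to $O(\ln\ln N/(NT))$. Their main terms still give the first term of (12), because the omitted modes account for only $O(N^{-2}\ln^{-3}N)$. ∎

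The two terms of (12) are equal at
$$
T_{\rm eq}=(\kappa_2/\kappa_1)\,N(\ln N)^{3/2}.
$$
For $T\ge N$, the time average thus reaches its infinite-time value if and only if $T\gg T_{\rm eq}$. The notch itself starts to collapse much earlier, at $t\sim\sqrt{\ln N}$. Part (a) applies to every time window, since the evolved state is again a yrast superposition.

### 3.4. Recurrence of the density notch at strong coupling

We now let $c$ grow with $N$. Define $\chi=1+2/c$ and
$$
B_4=\frac{4(1+1/N)}{3c^3\chi^5},\qquad B_2=\frac{1+1/N}{\chi^2}-\frac1N+2\pi^2\Big(1+\frac2N\Big)B_4,
$$
$$
T_*=\frac{N^2}{4\pi B_2},\qquad \alpha=B_4T_*\sim\frac{N^2}{3\pi c^3}.
$$
The spectrum through order $c^{-2}$ underlies the recurrence times of [9]. The next order decides whether the revival survives.

**Theorem 3.** Suppose that $c/N^{3/5}\to\infty$. Let $z\in[-N/2,N/2)$ be congruent to $x-N^2/2-2\pi t/N$ modulo $N$. For the notch state, uniformly in $x$ and $|t-T_*|\le N/20$,
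$$
\rho(x,t)=1-\Big|\frac1{2\pi}\int_{-\pi}^\pi e^{i[zu+B_2(t-T_*)u^2+\alpha u^4]}du\Big|^2+o(1). \tag{14}
$$
The maximal depth $\max(1-\rho)$ in this window tends to $1$ if and only if $c/N^{2/3}\to\infty$. It tends to $0$ if $c/N^{2/3}\to0$.

*Proof.* The bound $|k_j|\le4$ is uniform for large $c$. Put $P=2\pi p/N$ and $\tilde k_j=2\pi(I_j-\bar I)/(N\chi)$, where $\bar I$ is the mean quantum number. Expanding $\theta$ in (1) gives
$$
k_j=\frac PN+\tilde k_j+\frac2{3c^3N\chi}\sum_l(\tilde k_j-\tilde k_l)^3+O(c^{-5}),
$$
and therefore
$$
E_p=\frac{P^2}N+\sum_j\tilde k_j^2+\frac2{3c^3N\chi}\sum_{j,l}(\tilde k_j-\tilde k_l)^4+O(N/c^5).
$$
Write $\tilde p=p-N/2$. Up to terms independent of $p$,
$$
\sum_j(I_j-\bar I)^2=-\Big(1+\frac1N\Big)\tilde p^2,\qquad \sum_{j,l}(I_j-I_l)^4=-2M\tilde p^4-M(M^2-1)\tilde p^2 .
$$
With $u=P-\pi$ we obtain
$$
E_p=\text{const}+\frac{2\pi u}N-B_2u^2-B_4u^4+O(N/c^5).
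$$
The error changes the phases by $o(1)$ for $t=O(N^2)$.

Appendix B shows that $f_{p,m}=1+o(1)$ uniformly. Thus (9) becomes
$$
\rho=1-\Big|\frac1N\sum_pe^{iP(x-N/2)-iE_pt}\Big|^2+o(1).
$$
Now $e^{iB_2T_*u^2}=e^{i\pi\tilde p^2}$ is a constant times $e^{i\pi(1-N)p}$, which acts as a translation. Also $B_4t=\alpha+o(1)$. The remaining phase is the one in (14).

As a function of $p$, this phase has a derivative of modulus below $0.9\cdot2\pi$, with at most three monotone pieces. Under these conditions the exponential sum equals the corresponding integral up to $O(1)$ [18, Lemma 4.8]. This proves (14).

If $\alpha\to0$, the normalized integral at $z=0$, $t=T_*$ tends to one. For fixed $\alpha>0$ it tends to zero as $|z|+|t-T_*|\to\infty$. Its modulus therefore attains a maximum, which is less than one because the phase is not constant. Finally, van der Corput's lemma [19] for the fourth derivative bounds it by $C\alpha^{-1/4}$. Passing to subsequences gives the remaining claims. ∎

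For $N=20$ and $c=100$, the formula gives $T_*\approx33.18$, close to the recurrence time $33.0695$ reported in [4]. At this coupling the quartic phase $\pi^4\alpha$ is about $0.004$ for $N=20$ and about $10$ for $N=1000$.

Let us comment on the scope of these results. The constants in Theorems 1 and 2 are not uniform as $c\to0$, so the mean-field conjectures of [7] are not settled here. The shape in Theorem 1 is obtained in $L^r$ for finite $r$, and pointwise convergence is not claimed. Theorem 3 concerns the first revival and does not exclude later ones.

## Appendix A. Proof of the Proposition

The separation into a Cauchy product and a Fredholm determinant follows [10, 11]. The additional task is to obtain uniform bounds on the variation. This includes large $q$, where zeros and poles of the separate factors collide.

### A.1. Exact factorization

Put $h'=h-m$, $s=s_h$, $s'=s_{h'}$ and $\Delta=s-s'$. Then $q/C\le\Delta\le q$. Write $\xi=\xi_s$, $\eta=\xi_{s'}$ and $\nu=\xi-\eta$. From $S(z-ic)/S(z+ic)=e^{-2\pi i\nu(z)}$ we get
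$$
D=-2W\sin\pi\nu,\qquad W(z)^2=S(z-ic)S(z+ic). \tag{A1}
$$

Consider the $N\times N$ matrix $B_{jl}=D(k_j)\delta_{jl}+S_jK(k_j-k_l)$. Partial fractions give $D(z)=-\sum_lK(z-k_l)S_l$ and $\sum_lS_l=q$. Hence $B$ has the right null vector $\mathbf S=(S_j)$ and the left null vector $\mathbf 1$. Its adjugate is $\gamma\,\mathbf S\mathbf 1^T$ for some number $\gamma$, so
$$
\det(B-\mathbf S\mathbf w^T)=-\gamma q\,(\mathbf w\cdot\mathbf S)
$$
for every vector $\mathbf w$. The choice $w_l=K(k_N-k_l)$ gives $\det U=\gamma q$. In particular, any root can play the role of $k_N$ in $U$. The choice $\mathbf w=\mathbf 1$ turns (5) into
$$
f=(-1)^{m-1}N\,\mathcal C\,\Pi\,\frac{\det(\mathbf S\mathbf 1^T-B)}{\sqrt{\det G(k)\det G(k')}}. \tag{A2}
$$

We extend (A2) to a function $f(\beta)$ for complex $|\beta|\le1$. We shift every $k_j'$ by $2\pi\beta/N$, replace $\eta(z)$ by $\eta(z-2\pi\beta/N)$, and define $D$ by (A1).

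If $k_a'=k_j$, then $S_j=0$ and $\nu(k_j)$ is an integer. Row $j$ of $\mathbf S\mathbf 1^T-B$ is thus divisible by $\prod_a(k_a'-k_j)$. This cancels the poles of $\mathcal C$, and $f(\beta)$ is analytic. The roots of each state are separated by $1/(CN)$, so the divided entries are at most $(CN)^{N+1}$. Since $\det G\ge N^N$, we have the crude bound
$$
|f(\beta)|\le e^{CN^3}. \tag{A3}
$$

Write $\lambda_a=\lambda_a(s)$, $\mu_a=\lambda_a(s')+2\pi\beta/N$ and $\epsilon_a=\mu_a-\lambda_a$. The determinant $\mathcal C$ is a minor of the $M\times M$ Cauchy matrix $1/(\mu_a-\lambda_b)$. Cauchy's formula gives
$$
f=A_0\;\mathcal D\;H_1H_2\;e^{\Omega}\,\frac{\mathcal F}{\sqrt{\Gamma(s)\Gamma(s')}}, \tag{A4}
$$
with
$$
A_0=\frac{\pi N\sqrt{\xi'(\lambda_h)\eta'(\mu_{h'})}\;\epsilon_h\epsilon_{h'}}{(\lambda_h-\mu_{h'})\sin\pi\nu(\lambda_h)},
$$
$$
\mathcal D=\prod_{a=1}^M\frac{\sin\pi\nu(\lambda_a)}{\pi\epsilon_a\sqrt{\xi'(\lambda_a)\eta'(\mu_a)}}\prod_{a<b}\Big(1-\frac{\epsilon_a\epsilon_b}{(\lambda_a-\lambda_b)(\mu_a-\mu_b)}\Big)^{-1},
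$$
$$
H_1=\prod_{a\ne h}\Big(1+\frac{\epsilon_a}{\lambda_a-\lambda_h}\Big),\qquad H_2=\prod_{a\ne h'}\Big(1-\frac{\epsilon_a}{\mu_a-\mu_{h'}}\Big),
$$
$$
\mathcal F=\det\Big[\delta_{jl}+\frac{S_j}{D(k_j)}\big(K(k_j-k_l)-1\big)\Big],\qquad \Gamma(s)=\frac{\det G(k)}{\prod_j2\pi\xi'(k_j)},
$$
$$
\Omega=\ln\Big[\Pi\prod_jW(k_j)\Big]=-\frac14\iint\ln[(z_1-z_2)^2+c^2]\,d\omega(z_1)\,d\omega(z_2).
$$
Here $\omega$ has mass $+1$ at each $k_j'$ and mass $-1$ at each $k_j$.

### A.2. Estimates of the factors

We fix $q_0$ small, then $\beta_0$ small compared with $q_0$, and treat two regimes together.

- **Regime I:** $q\le q_0$ and $\beta=0$. We set $y=1$.
- **Regime II:** $q>q_0$, $|\beta|\le\beta_0$ and $y=|\mathrm{Im}\,\beta|\ge N^{-1/2}$.

A sequence is *admissible* if its norm is at most $Cy^{-C}$ and, in regime I, its values are $O(q)$. The variables $s,s',h/N,h'/N$ are bounded and monotone in $p$. A bound on a function of them and on its first derivatives therefore bounds its norm.

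For $x\in[0,2]$ put
$$
\lambda(x)=\xi_s^{-1}(Nx),\qquad \mu(x)=\xi_{s'}^{-1}(Nx)+\frac{2\pi\beta}N,\qquad d(x)=N[\mu(x)-\lambda(x)].
$$
By Lemma 1, $(d-2\pi\beta)/\Delta$ is real, regular in $(x,s,s')$, and at least $1/C$. The same holds for the divided differences $\lambda[x_1,x_2]$ and $\mu[x_1,x_2]$. Define
$$
w(x_1,x_2)=\frac{d(x_1)d(x_2)}{\lambda[x_1,x_2]\,\mu[x_1,x_2]},\qquad u_a=\frac{d}{\sqrt{\lambda'\mu'}}\Big|_{x=a/N}=\epsilon_a\sqrt{\xi'(\lambda_a)\eta'(\mu_a)},
$$
and set $\nu_-=u_1$, $\nu_+=u_M$. At $\beta=0$, Lemmas 1 and 2 give the stated properties of $\nu_\pm$, since $\nu_\pm=\Delta\,\dot\xi_s(\lambda_{M,1})(1+O(q))$ and $q=\Delta|\mathcal P'(s)|(1+O(q))$.

In regime I, the quantities $d$, $u_a$ and $w$ are small. In regime II, their imaginary parts have modulus at least $y/C$. The principal logarithms below are thus well defined, and their derivatives cost only powers of $1/y$.

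**The product $\mathcal D$.** We have $\nu(\lambda_a)=\eta(\mu_a)-\eta(\lambda_a)=u_a(1+g_a/N)$, where $g_a$ is regular and is $O(q)$ in regime I. Replacing each $\sin\pi\nu(\lambda_a)$ by $\sin\pi u_a$ thus changes $\ln\mathcal D$ by an admissible term.

Let $\Lambda_j(w)=\ln(1-w/j^2)$. By Euler's product for the sine, $\ln\mathcal D$ equals, up to admissible terms,
$$
\sum_{a<b}\Big[\tfrac12\Lambda_{b-a}(u_a^2)+\tfrac12\Lambda_{b-a}(u_b^2)-\Lambda_{b-a}\big(w(\tfrac aN,\tfrac bN)\big)\Big]+\frac12\sum_{a=1}^M\ \sum_{b\in\mathbb Z\setminus[1,M]}\Lambda_{|a-b|}(u_a^2).
$$
Since $w$ is symmetric and $w(a/N,a/N)=u_a^2$, each bracket is half the integral of $\partial_1\partial_2\Lambda_{b-a}(w)$ over $[a/N,b/N]^2$. The factor $(b-a)^{-2}$ in the integrand cancels against the area. Each bracket is thus $N^{-2}$ times an admissible term, and the first sum is admissible.

For the part $b\le0$ of the second sum we use
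$$
\sum_{j\ge a}\Lambda_j(u_a^2)=-\frac{u_a^2}a+O(y^{-C}a^{-2}),\qquad u_a^2=\nu_-^2+O(a/N).
$$
These estimates also hold after differentiation in $s$ and $s'$, and their errors carry a factor $q^2$ in regime I. The part $b>M$ is analogous. Therefore
$$
\ln\mathcal D=-\tfrac12(\nu_+^2+\nu_-^2)\ln N+\text{admissible}. \tag{A5}
$$

**The products $H_1$ and $H_2$.** Put $g(x_1,x_2)=d(x_1)/\lambda[x_1,x_2]$ and $x=h/N$. Then
$$
\ln H_1=\sum_{j\ne0,\ 1\le h+j\le M}\ln\Big(1+\frac{g(x+j/N,x)}{j}\Big).
$$
Linearizing the logarithm leaves, for each $j$, a term that is $j^{-2}$ times an admissible one. Replacing $g(x+j/N,x)$ by $g(x,x)$ leaves a Riemann sum of a regular function. Both remainders are admissible. The harmonic sum then gives
$$
\ln H_1=g(x,x)\Big[\ln\frac{p+1}N-\ln\frac hN\Big]+\text{admissible}.
$$
Up to a regular term of order $1/N$, $g(x,x)$ equals $\nu_+$ at $h=M$ and $\nu_-$ at $h=1$. Since $x\ln x$ has bounded variation, we may substitute these values in front of the respective logarithms. Treating $H_2$ in the same way, with $g=-d(x_1)/\mu[x_1,x_2]$, we obtain
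$$
\ln(H_1H_2)=\nu_+\ln\frac{p+1}{p+m+1}+\nu_-\ln\frac{M-p-m}{M-p}+\text{admissible}. \tag{A6}
$$

**The factors $\Omega$ and $\Gamma$.** For analytic $g$,
$$
\int g\,d\omega=\sum_a\int_{\lambda_a}^{\mu_a}g'-\int_{s}^{s'+2\pi\beta/N}g'.
$$
Hence $\Omega$ is admissible and $\ln W$ is regular.

The factor $\Gamma(s)$ is the Fredholm determinant of the kernel $-K/2\pi$ for the measure with masses $1/\xi'(\lambda_a)$ at $\lambda_a$ and $-1/\xi'(s)$ at $s$. By its Fredholm series and Hadamard's inequality, it is regular and tends to $\det(1-\hat K)>0$.

**The factors $\mathcal F$ and $A_0$.** Take a contour at distance $y/C$ from $[-4,4]$, with $C$ large. In regime I, $\nu/\Delta$ is regular and bounded below on the real segment. In regime II, $|\mathrm{Im}\,\nu|\ge y/C$ on the segment. In both cases $\sin\pi\nu$ has no zero on or inside the contour.

The function $\Phi=(S-1)/(2W\sin\pi\nu)$ then has only the poles $k_j$ inside, with residues $S_j/D(k_j)$. Expanding in principal minors gives
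$$
\mathcal F=\sum_{n\ge0}\frac1{n!}\oint\!\cdots\!\oint\det_n\big[K(z_i-z_j)-1\big]\prod_{i=1}^n\frac{\Phi(z_i)\,dz_i}{2\pi i}. \tag{A7}
$$
On the contour,
$$
S(z)=\frac{z-s}{z-s'-2\pi\beta/N}\prod_{a=1}^M\Big(1-\frac{\epsilon_a}{z-\lambda_a}\Big),\qquad \sum_a\frac{|\epsilon_a|}{|z-\lambda_a|}\le C\ln\frac2y .
$$
In regime II, $\Phi$ and its first derivatives in $s,s'$ are thus $O(y^{-C})$. In regime I, $(S-1)/\Delta$ and $\nu/\Delta$ are regular, so $\Phi$ is regular up to $\Delta=0$. Hadamard's inequality in (A7) gives $\|\mathcal F\|\le\exp(Cy^{-C})$. The same bounds on $\nu$ give $\|A_0\|\le Cy^{-C}$.

We define $A(\beta)$ by (6). Combining (A4)–(A7), we have in both regimes
$$
\|A(\beta)\|\le\exp(Cy^{-C}). \tag{A8}
$$

### A.3. Small momentum transfer

In regime I, (A8) is the required bound. To find the value of $A$, note that $A_0=N\dot\xi_s(s)/\xi_s'(s)+O(q)$. Up to $O(q)$, we may also evaluate $\mathcal F$ at $\Delta=0$.

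Put $\lambda_0=s$, $n_0=1/\dot\xi_s(s)$ and $n_a=1/\xi_s'(\lambda_a)$ for $a\ge1$. At $\Delta=0$,
$$
\Phi(z)=-\frac1{2\pi\dot\xi_s(z)}\sum_{a=0}^M\frac{n_a\dot\xi_s(\lambda_a)}{z-\lambda_a}.
$$
Thus $\mathcal F=\det(\Theta+\mathbf e\mathbf e^T/2\pi)$, where $e_a=\sqrt{n_a}$ and
$$
\Theta_{ab}=\delta_{ab}-\frac{e_ae_b}{2\pi}K(\lambda_a-\lambda_b),\qquad 0\le a,b\le M .
$$
By (3), the symmetric matrix $\Theta$ has the null vector $\phi_a=e_a\dot\xi_s(\lambda_a)$. Its adjugate is therefore $\det(\Theta_{ab})_{a,b\ge1}\,\boldsymbol\phi\boldsymbol\phi^T/\phi_0^2$. Since $\mathbf e\cdot\boldsymbol\phi=-\mathcal P'(s)$ and $\phi_0^2=\dot\xi_s(s)$, we find
$$
\mathcal F\big|_{\Delta=0}=\det(\Theta_{ab})_{a,b\ge1}\,\frac{\mathcal P'(s)^2}{2\pi\dot\xi_s(s)}.
$$
The determinant tends to $\det(1-\hat K)$ and cancels against $\Gamma$. By Lemma 2,
$$
A=\frac{N\,\mathcal P'(s)^2}{2\pi\xi_s'(s)}+O(q)+o(1)=Z(s)+O(q)+o(1).
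$$

### A.4. Large momentum transfer

It remains to pass from regime II to $\beta=0$. We use the maximum-principle argument behind Levinson's log-log theorem [20].

The vector $A(\beta)=(A_{p,m}(\beta))_p$ is analytic, because $\nu_\pm$ are affine in $\beta$. For $y<N^{-1/2}$, (A3) gives $\|A\|\le\exp(Cy^{-6})$. Together with (A8), this yields an integer $n$ such that $\|A(\beta)\|\le\exp(Cy^{-n})$ for all nonreal $|\beta|\le\beta_0$.

Consider the rhombus with vertices $\pm\beta_0$ and $\pm i\beta_0\tan(\pi/4n)$. In it, $\mathrm{Re}\,(\beta_0\mp\beta)^{-n}\ge|\beta_0\mp\beta|^{-n}/\sqrt2$. On the sides ending at $\pm\beta_0$, we have $y=|\beta_0\mp\beta|\sin(\pi/4n)$. For a large constant $C_1$, the function
$$
A(\beta)\exp\big[-C_1(\beta_0-\beta)^{-n}-C_1(\beta_0+\beta)^{-n}\big]
$$
is therefore continuous on the closed rhombus and has norm at most one on its boundary. The maximum principle gives $\|A(0)\|\le\exp(2C_1\beta_0^{-n})$, which is independent of $N$ and $m$. ∎

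## Appendix B. Form factors at strong coupling

We show that $f_{p,m}=1+o(1)$ uniformly when $c/\sqrt N\to\infty$. We keep the notation of Appendix A with $\beta=0$, and the implied constants are now absolute. Let $J=\{1,\dots,M\}\setminus\{h,h'\}$.

The bound on $\mathcal J^{-1}$ in Lemma 1 gives $\epsilon_a=O(q/(Nc))$. On $[-4,4]$, both $2\pi\xi'$ and $2\pi\eta'$ equal $N\chi(1+O(c^{-3}))$.

In $\mathcal C$ we pair $\mu_a$ with $\lambda_a$ for $a\in J$, and $\mu_h$ with $\lambda_{h'}$. This permutation has sign $(-1)^{m-1}$. In Cauchy's formula, the cross ratio of two pairs in $J$ is $1+O(c^{-2}(a-b)^{-2})$. The cross ratio of the pair $a$ with the exceptional pair is $1+O(c^{-1}|a-h|^{-1}+c^{-1}|a-h'|^{-1})$. Also $\mu_h-\lambda_{h'}=q-\sum_{a\in J}\epsilon_a=q(1+O(1/c))$. Hence
$$
\mathcal C=\frac{(-1)^{m-1}}{q\prod_{a\in J}\epsilon_a}\,\Big[1+O\Big(\frac N{c^2}+\frac{\ln N}c\Big)\Big].
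$$

Since $\sum_j|k_j'-k_j|=q$, we have $W=1+O(c^{-2})$ and $\Pi=1+O(N/c^2)$. Let $\lambda_{h'}$ play the role of $k_N$ in $U$. The product formula for $S_j$ gives $S_j/\epsilon_j=O(N/|j-h'|)$, and differences of $K$ are $O(c^{-3})$. With (A1), for $j,l\in J$,
$$
\frac{U_{jl}}{\epsilon_j}=-N\chi\Big[\delta_{jl}\big(1+O(c^{-2})\big)+O\Big(\frac1{c^3|j-h'|}\Big)\Big].
$$
The inequality $|\det(1+X)-1|\le\exp(\sum_{j,l}|X_{jl}|)-1$ now yields
$$
\det U=(-N\chi)^{N-1}\prod_{a\in J}\epsilon_a\,(1+o(1)).
$$
All row sums of $G$ equal $N$, so $\det G=N\det(G_{jl}-G_{Nl})_{j,l<N}$. The same inequality gives $\det G=N(N\chi)^{N-1}(1+o(1))$. Substitution in (5) proves the claim. ∎
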